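\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title{Topology change of level sets by counting cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knauf and Martynchuk proved that two regular levels of a Morse function on an
$m$-manifold have different homotopy types if, among the critical points
between them, some index $k$ occurs and the indices $k-1$, $k+1$, $m-k$ do not.
We give a proof of a few lines, under the same assumptions. It evaluates the
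difference of two consecutive Betti numbers on the region between the levels,
once from each end, and uses neither surgery nor a distinction of cases in $m$
and $k$. The same count shortens the proof of their Euler number criterion for
mechanical systems.
\end{abstract}

\maketitle

\section{Introduction and notation}

Throughout, $M$ is a smooth boundaryless manifold of dimension $m>0$, which
need not be compact, connected or orientable, and $f\in C^2(M,\mathbb R)$ is a
Morse function. For regular values $a<b$ we write
\[
M^a:=f^{-1}(-\infty,a],\qquad \partial M^a=f^{-1}(a),\qquad M_a^b:=f^{-1}[a,b],
\]
and we let $\mu_j$ be the number of critical points of index $j$ in $M_a^b$.
Homology is singular homology over an arbitrary field $\mathbb F$, and
$\beta_j(X):=\dim H_j(X)$. Both $\mu_j$ and $\beta_j$ are zero for $j<0$.

We are concerned with conditions on the numbers $\mu_j$ that force the
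{\em level sets} $\partial M^a$ and $\partial M^b$ to differ. The main theorem
of Knauf and Martynchuk \cite[Thm.~2.8]{KM} gives such a condition for
Palais--Smale functions whose levels have finitely generated homology: the two
levels are not homotopy equivalent if, for some $k$,
\begin{equation}\label{eq:hyp}
\mu_k>0\qquad\text{and}\qquad \mu_{k-1}=\mu_{k+1}=\mu_{m-k}=0 .
\end{equation}
Note that \eqref{eq:hyp} includes the requirement $k\ne m/2$.

The proof in \cite{KM} follows the level set through each surgery. A single
surgery can affect homology in several degrees, so the indices below and above
$m/2$, the dimensions $m\le3$, and the possible cancellations between
different critical points are examined separately.

In Section~\ref{sec:level} we work instead with the region $M_a^b$ and with
one number,
\[
\delta_k(X):=\beta_k(X)-\beta_{k-1}(X).
\]
Attaching a $k$-cell raises $\delta_k$ by one, and no other cell raises it.
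Building $M_a^b$ from its lower and from its upper boundary, we find that
\eqref{eq:hyp} implies
\[
\delta_k(\partial M^a)<\delta_k(M_a^b)\le\delta_k(\partial M^b).
\]
This is the whole argument. It also shows that \eqref{eq:hyp} can be relaxed
to $\mu_k>\mu_{k-1}+\mu_{k+1}+\mu_{m-k}$; see Theorem~\ref{thm:main}.

Section~\ref{sec:mech} is not needed for this proof. There we apply the same
count to mechanical systems over a closed manifold, where the index $m/2$ does
occur, and recover the Euler number criterion \cite[Thm.~3.5]{KM}.

The ingredients are not new. The effect of one cell on the Betti numbers goes
back to Morse, and reading a cobordism from both ends is a standard device
\cite{Mi2}. The variation of the Betti numbers of a level under a handle
attachment was studied by Cruz and de Rezende \cite{CR} and further in
\cite{BRMV}. Closest in method are the Poincar\'e--Hopf inequalities of
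Bertolim, Mello and de Rezende \cite{BMR}, see also \cite{BBR}, which relate
the Betti numbers of the entrance and exit sets of an isolating block to its
Conley index. Inequality \eqref{eq:main} below is of that type. The idea of
watching $\beta_k$ rise and $\beta_{k-1}$ fall is taken from \cite{KM}. What
we add is the observation that the case analysis disappears when these two
numbers are combined into $\delta_k$ and measured on $M_a^b$.

\section{Level sets of Morse functions}\label{sec:level}

We begin with the reasons for the three exclusions in \eqref{eq:hyp}.

\begin{example}[Levels that do not change]
A Morse function on $\mathbb R{\rm P}(2)$ with three critical points has a
circle as its level on either side of the saddle \cite[Ex.~2.1]{KM}; here
$k=m-k$. For $0<k<m$, the sum of the two height functions on
$S^k\times S^{m-k}$ has spheres as its levels $\pm1$, and the two critical
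points between them have indices $k$ and $m-k$. Finally, inserting a
cancelling pair of critical points of adjacent indices into
$S^{m-1}\times[a,b]$ does not alter the two ends.
\hfill$\Diamond$
\end{example}

Our standing hypotheses are those of \cite{KM}. They hold for every proper
Morse function.

\begin{Assumptions}\label{ass}
1. (Palais--Smale condition.) For some complete Riemannian metric on $M$, the
closure of a set $S\subset M$ contains a critical point whenever $f|_S$ is
bounded and $\inf_S\|\operatorname{grad}f\|=0$.\\[1mm]
2. The level sets of $f$ have finitely generated integral homology groups. In
particular, their Betti numbers over $\mathbb F$ are finite.
\end{Assumptions}

From Morse theory we need only the classical {\em cell attachment theorem}:

\begin{quote}
{\it Under the Palais--Smale condition, $M_a^b$ contains finitely many
critical points. One can pass from $\partial M^a$ to $M_a^b$, and likewise
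from $M^a$ to $M^b$, by finitely many homotopy equivalences and cell
attachments, with exactly $\mu_j$ cells of dimension $j$ for each $j$.}
\end{quote}

\noindent
See \cite[\S3]{Mi1} and \cite[\S3]{Mi2} for the compact case, \cite{PS,Pa} for
the Palais--Smale setting, and \cite[Ch.~I, \S\S3--4]{Ch} for $C^2$ functions.
The two versions have the same proof, since the cells and the deformations lie
inside $M_a^b$.

\begin{lemma}\label{lem:cell}
Let $X'$ be obtained by attaching a $j$-cell to a space $X$ with finite Betti
numbers. Then $X'$ has finite Betti numbers, and
\[
\delta_k(X')-\delta_k(X)=
\begin{cases}
1 & \text{if } j=k,\\
0\text{ or }-1 & \text{if } j=k\pm1,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By excision, $H_\bullet(X',X)\cong H_\bullet(D^j,\partial D^j)$ is $\mathbb F$
in degree $j$ and zero in all other degrees. Hence
$H_\ell(X)\cong H_\ell(X')$ for $\ell\ne j-1,j$, and
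\[
0\to H_j(X)\to H_j(X')\to\mathbb F\xrightarrow{\ \partial\ }
H_{j-1}(X)\to H_{j-1}(X')\to0
\]
is exact. So exactly one Betti number changes: $\beta_j$ rises by one if
$\partial=0$, and $\beta_{j-1}$ falls by one if $\partial\ne0$. Substituting
in $\delta_k=\beta_k-\beta_{k-1}$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:main}
Let $a<b$ be regular values of a Morse function $f$ that satisfies
Assumptions~\ref{ass}. Then, for every $k$ and every field $\mathbb F$,
\begin{equation}\label{eq:main}
\delta_k(\partial M^b)-\delta_k(\partial M^a)\ \ge\
\mu_k-\mu_{k-1}-\mu_{k+1}-\mu_{m-k}.
\end{equation}
In particular, if an index $k\ne m/2$ occurs in $M_a^b$ and the indices $k-1$,
$k+1$, $m-k$ do not, then $\partial M^a$ and $\partial M^b$ differ in
$\beta_{k-1}$ or in $\beta_k$, and so are not homotopy equivalent.
\end{theorem}

\begin{proof}
Up to homotopy, $M_a^b$ is built from $\partial M^a$ with $\mu_j$ cells of
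each dimension $j$. By Lemma~\ref{lem:cell}, its Betti numbers are finite and
\[
\delta_k(M_a^b)\ \ge\ \delta_k(\partial M^a)+\mu_k-\mu_{k-1}-\mu_{k+1}.
\]
The function $-f$ also satisfies Assumptions~\ref{ass}, and its critical
points of index $j$ are those of index $m-j$ for $f$. Thus $M_a^b$ is also
built from $\partial M^b$ with $\mu_{m-j}$ cells of each dimension $j$. Only
the $k$-cells raise $\delta_k$, so
\[
\delta_k(M_a^b)\ \le\ \delta_k(\partial M^b)+\mu_{m-k}.
\]
Together the two inequalities give \eqref{eq:main}. In the situation of the
last assertion, the right-hand side of \eqref{eq:main} is $\mu_k>0$.
\end{proof}

The last assertion is \cite[Thm.~2.8]{KM}. It contains \cite[Thm.~2.7]{KM},
where all critical points in $M_a^b$ have the same index $k\ne m/2$, and hence
the case of a single critical point.

\begin{remark}
The proof uses non-degeneracy only for the critical points in $M_a^b$, and
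finiteness of Betti numbers only for the two levels being compared. The latter
cannot be dropped. Let $M$ be the disjoint union of $\mathbb R^m$, with
$f(x)=\|x\|^2$, and of countably infinitely many cylinders
$S^{m-1}\times\mathbb R$, with $f(x,t)=t$. The Palais--Smale condition holds
and the only critical point has index $0$, yet all regular levels are
diffeomorphic.
\end{remark}

\section{Energy levels in classical mechanics}\label{sec:mech}

Let $N$ be a closed, connected, oriented manifold of dimension $n\ge1$, and
let $\pi\colon E\to N$ be an oriented vector bundle of rank $n$ with Euler
number $e(E)$. We consider
\[
H=K+V\circ\pi\colon E\to\mathbb R,
\]
where $K$ is the quadratic form of a bundle metric and $V$ is a Morse function
on $N$. Then $H$ is a proper Morse function. Its critical points are those of
$V$, viewed in the zero section, and they keep their indices. Since
$\dim E=2n$, the middle index belongs to the local maxima of $V$.

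The following formula replaces, for closed $N$, both \cite[Prop.~3.1]{KM} and
the cellular computations in the appendix of \cite{KM}. Put $\eta=1$ if $e(E)$
vanishes in $\mathbb F$, and $\eta=0$ otherwise.

\begin{proposition}\label{prop:max}
Suppose that the critical points on $V^{-1}(h_c)$ are $L\ge1$ local maxima,
and put $\Sigma_\pm:=H^{-1}(h_c\pm\varepsilon)$ with $\varepsilon>0$ small.
Then
\[
\beta_{n-1}(\Sigma_+)-\beta_{n-1}(\Sigma_-)=
\begin{cases}
-L & \text{if } h_c<\max V,\\
1+\eta-L & \text{if } h_c=\max V.
\end{cases}
\]
\end{proposition}

\begin{proof}
For a regular value $h$, we compare $\Sigma_h:=H^{-1}(h)$ with the
{\em Hill region} $B_h:=\{V\le h\}$. The set $E^h:=\{H\le h\}$ is a compact
oriented $2n$-manifold with boundary $\Sigma_h$, and it deformation retracts
along the fibers onto $B_h$.

If $h<\max V$, the $n$-manifold $B_h$ has no closed component, because $N$ is
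connected. So its homology and cohomology vanish in degrees $\ge n$. Lefschetz
duality \cite[Thm.~3.43]{Ha} gives
$H_j(E^h,\Sigma_h)\cong H^{2n-j}(B_h)=0$ for $j\le n$, and therefore
\begin{equation}\label{eq:below}
\beta_{n-1}(\Sigma_h)=\beta_{n-1}(B_h),\qquad \beta_n(B_h)=0 .
\end{equation}

If $h>\max V$, then $B_h=N$ and $\Sigma_h$ is the sphere bundle of $E$. In its
Gysin sequence $H_n(N)\to H_0(N)\to H_{n-1}(\Sigma_h)\to H_{n-1}(N)\to0$, the
first map is multiplication by $\pm e(E)$ on $\mathbb F$; cf.\
\cite[Sect.~4.D]{Ha}. Therefore
\begin{equation}\label{eq:above}
\beta_{n-1}(\Sigma_h)=\beta_{n-1}(B_h)+\eta,\qquad \beta_n(B_h)=1 .
\end{equation}

Now put $B_\pm:=B_{h_c\pm\varepsilon}$. Up to homotopy, $B_+$ is $B_-$ with
$L$ cells of dimension $n$ attached, so $\delta_n(B_+)=\delta_n(B_-)+L$ by
Lemma~\ref{lem:cell}. As $\beta_n(B_-)=0$, this reads
\[
\beta_{n-1}(B_+)-\beta_{n-1}(B_-)=\beta_n(B_+)-L .
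\]
Inserting \eqref{eq:below} and \eqref{eq:above} yields the formula.
\end{proof}

\begin{theorem}[{\cite[Thm.~3.5]{KM}}]\label{thm:euler}
Let $V$ attain its maximum $h_c$ at exactly $L$ points. Then $\Sigma_-$ and
$\Sigma_+$ are not homotopy equivalent in each of the following cases:
\begin{enumerate}
\item $L=1$ and $e(E)\ne\pm1$;
\item $L=2$ and $e(E)\ne0$;
\item $L>2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:max}, it suffices to find a field with $1+\eta\ne L$.
In case (1) take $\mathbb F=\mathbb Z/p$ for a prime $p$ dividing $e(E)$. In
cases (2) and (3) take $\mathbb F=\mathbb Q$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Cors.~3.6, 3.7]{KM}}]
If $e(E)\ne\pm1$, the homotopy type of $H^{-1}(h)$ changes at every level that
carries exactly one critical point. This applies to $E=T^*N$ whenever
$\chi(N)\ne\pm1$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main} if the index is less than $n$,
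Proposition~\ref{prop:max} for a local maximum that is not global, and
Theorem~\ref{thm:euler} for the global maximum. For the cotangent bundle,
$e(T^*N)=\pm\chi(N)$.
\end{proof}

\end{document}
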